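\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\ee}{\mathrm{e}}
\newcommand*{\ic}{\mathrm{i}}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\GL}{\mathrm{GL}}
\newcommand*{\SL}{\mathrm{SL}}
\newcommand*{\Sp}{\mathrm{Sp}}
\newcommand*{\ff}{\mathbf{f}}
\newcommand*{\bg}{\mathbf{g}}
\newcommand*{\ww}{\mathbf{w}}
\newcommand*{\sumflat}{\sideset{}{^\flat}\sum}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
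\newcommand*{\sep}[1]{\norm{#1}_{\mathrm{sep}}}
\renewcommand*{\geq}{\geqslant}
\renewcommand*{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Lacunarity and signs of Fourier coefficients]{Lacunarity and signs of Fourier coefficients for Siegel modular forms of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a lacunarity theorem for Siegel modular forms of genus \(2\), weight at least \(2\) and arbitrary level. Either the discriminants of the non-zero Fourier coefficients lie in finitely many square classes, and these coefficients occupy \(O(x)\) classes of matrices of determinant at most \(x\), or they occupy at least \(x^{17/16-\eps}\) classes. In the second case, which includes every non-zero cusp form of level \(1\), a cusp form with real coefficients takes each sign on that many classes. The exponent known before was \(1\). The proof depends on a fourth moment inequality for linear combinations of Hecke eigenvalues, uniform in the weight.
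\end{abstract}

\maketitle

\section{Introduction}

Let \(k\geq2\) and \(M\geq1\) be integers, and write \(\mathcal{M}_k(M)\) for the space of Siegel modular forms of weight \(k\) on the principal congruence subgroup of level \(M\) in \(\Sp_4(\Z)\). A form \(F\in\mathcal{M}_k(M)\) has an expansion
\[
F\begin{pmatrix}\tau&z\\ z&\tau'\end{pmatrix}
=\sum_{T=[n,r,m]}a_F(T)\,\ee^{2\pi\ic(n\tau+rz+m\tau')/M},
\qquad
[n,r,m]\coloneqq\begin{pmatrix}n&r/2\\ r/2&m\end{pmatrix},
\]
where \(n,r,m\) are integers and \(T\) is positive semi-definite. By a \emph{class} we mean an orbit of positive definite matrices \(T\) under \(T\mapsto{}^tUTU\), \(U\in\GL_2(\Z)\). The number of classes of determinant at most \(x\) has order \(x^{3/2}\). Among them, let
\[
\mathscr{N}_F^*(x),\qquad\mathscr{N}_F^+(x),\qquad\mathscr{N}_F^-(x)
\]
count those containing a matrix \(T\) with \(a_F(T)\neq0\), \(a_F(T)>0\), \(a_F(T)<0\) respectively. When \(M=1\) and \(k\) is even, \(a_F(T)\) depends only on the class of \(T\).

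In genus \(1\), the forms with few non-zero coefficients are known. Serre \cite[Th\'eor\`eme 17]{Serre} showed that a cusp form of integral weight at least \(2\) has a positive proportion of non-zero coefficients unless it is a combination of forms with complex multiplication (CM). In half-integral weight, Vign\'eras \cite{Vigneras} showed that only the unary theta series are supported on finitely many square classes. In genus \(2\), the Hecke eigenvalues are also well understood: for a cuspidal eigenform of level \(1\) which is not a Saito--Kurokawa lift, each sign occurs with the same positive density \cite{RSW}.

Much less is known about the Fourier coefficients in genus \(2\), which are not multiplicative. For a non-zero cusp form of level \(1\), Saha \cite{Saha} found non-zero coefficients at \(x^{5/8-\eps}\) fundamental discriminants. For real coefficients, the work of J\"a\"asaari, Lester and Saha \cite[Theorem A]{JLS} on sign changes gives
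\begin{equation}\label{known}
\mathscr{N}_F^{\pm}(x)\gg_{F,\eps}x^{1-\eps},
\end{equation}
and it has been extended to every genus by Das and Sarkar \cite{DasSarkar}. These arguments produce one coefficient for each discriminant, so they cannot pass the exponent \(1\). One may instead compare the mean square of the coefficients with a pointwise bound. The recent estimate \(a_F(T)\ll(\det T)^{k/2-5/12+\eps}\) of Wang and Yi \cite{WangYi} then leads to the exponent \(\frac56\). Even the estimate \(a_F(T)\ll(\det T)^{k/2-1/2+\eps}\), which is what the Lindel\"of hypothesis yields at fundamental discriminants (see \cite[Section 1]{JLS}), leads only to the exponent \(1\).

Some forms really do have \(\mathscr{N}_F^*(x)\asymp x\) (see Remark \ref{remtheta}). Our first result determines the forms for which the exponent \(1\) is the truth, and separates them from all the others by a power of \(x\). Put \(\zeta_{M^2}\coloneqq\ee^{2\pi\ic/M^2}\) and consider the condition
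\begin{equation}\label{cond}
a_F(T)\neq0\ \text{ for some positive definite \(T\) with }\ \sqrt{-\det T}\notin\Q(\zeta_{M^2}).
\end{equation}

\begin{theorem}\label{thm1}
Let \(k\geq2\) and \(F\in\mathcal{M}_k(M)\).
\begin{enumerate}[(i)]
\item If \eqref{cond} fails, then \(\mathscr{N}_F^*(x)\ll_M x\).
\item If \eqref{cond} holds, then for every \(\eps>0\) and \(x\geq x_0(F,\eps)\) we have
\[
\mathscr{N}_F^*(x)\geq x^{17/16-\eps}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{remtheta}
The bound in (i) is attained. The theta series
\[
\Theta(Z)=\sum_{X\in\mathrm{Mat}_2(\Z),\ X\equiv1_2\ (\mathrm{mod}\ 3)}(\det X)\,\ee^{2\pi\ic\Tr({}^tXXZ)}
\]
has weight \(2\), and only square determinants occur in it. If the columns of \(X\) are coprime as Gaussian integers, no other term has the same exponent as \(X\). Hence \(\mathscr{N}_\Theta^*(x)\asymp x\).
\end{remark}

For cusp forms we obtain the same lower bound for each sign.

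\begin{theorem}\label{thm2}
Let \(k\geq2\) and let \(F\in\mathcal{M}_k(M)\) be a cusp form with real coefficients satisfying \eqref{cond}. For every \(\eps>0\) and \(x\geq x_0(F,\eps)\) we have
\[
\mathscr{N}_F^{\pm}(x)\geq x^{17/16-\eps}.
\]
In particular this holds for every non-zero cusp form on \(\Sp_4(\Z)\) with real coefficients.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The form \(F\) need not be a Hecke eigenform. Theorem \ref{thm2} improves \eqref{known}, but unlike \cite{JLS,DasSarkar} it does not select fundamental discriminants.
\item We do not expect \(\frac{17}{16}\) to be optimal. The conjecture of Resnikoff and Salda\~na \cite{ResnikoffSaldana} suggests the exponent \(\frac32\), and this remains open.
\end{enumerate}
\end{remark}

Although \(a_F([n,r,m])\) is not multiplicative, its smoothed sum over an interval of \(r\) of relative length \(1/K\) is essentially a bilinear form in the \(n\)-th and \(m\)-th Hecke eigenvalues of elliptic newforms of weight up to about \(K\). We show that such a bilinear form is often non-zero, whatever its coefficients are, when \(n\) and \(m\) have size \(K^8\). This rests on the following inequality.

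Fix an integer \(q\geq1\). For \(w\geq2\), consider the normalized newforms without CM of weight \(w\), of level dividing \(q\) and of any nebentypus, and let \(H_w\) contain one of them from each class under twisting by Dirichlet characters. Thus \(\abs{H_w}\ll_qw\). The Hecke eigenvalues \(\lambda_f(n)\) are normalized so that Deligne's bound reads \(\abs{\lambda_f(n)}\leq d(n)\). The symbol \(\sum^\flat\) restricts a sum to square free positive integers prime to \(q\). For a vector or a matrix, \(\norm{\cdot}_2\) is the \(\ell^2\)-norm of its entries.

\begin{theorem}\label{thm3}
For all \(w\geq2\), \(c\in\C^{H_w}\), \(x\geq1\) and \(\eps>0\), we have
\[
\sumflat_{n\leq x}\ \abs[\Big]{\sum_{f\in H_w}c_f\lambda_f(n)}^4\ll_{q,\eps}(wx)^\eps\big(x+w^{7/2}x^{1/2}\big)\norm{c}_2^4.
\]
\end{theorem}

\begin{remark}
The use of Rankin--Selberg \(L\)-functions to prove mean value estimates in families follows Duke and Kowalski \cite{DukeKowalski}. Here the \(L\)-functions have degree \(16\), and their analytic properties are due to Ramakrishnan \cite{Ramakrishnan}.
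\end{remark}

From now on, \(\eps\) is an arbitrarily small positive number, not always the same. Implied constants may depend on \(\eps\), \(k\), \(q\), \(F\) and on fixed test functions.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

We begin with the analytic input, which is proved in Section \ref{secprop}. Fix a non-zero smooth function \(W\geq0\) supported in \([1,2]\). For \(N\geq1\) and a function \(S(n,m,\theta)\) of period \(2\pi\) in \(\theta\), put
\[
\E(S)\coloneqq\frac1{N^2}\sumflat_{n,m\equiv1\ (\mathrm{mod}\ q)}W\Big(\frac nN\Big)W\Big(\frac mN\Big)\int_{-\pi}^{\pi}S(n,m,\theta)\frac{\dd\theta}{2\pi}.
\]
This is integration against a positive measure of bounded mass.

\begin{proposition}\label{pro1}
Let \(N\) be large in terms of \(k\), \(q\) and \(W\), and let \(K=N^{1/8}\). For integers \(w,j\) with \(2\leq w\leq K\) and \(\abs[\big]{w-\abs j}\leq k\), let \(C_{w,j}\) be a complex matrix indexed by \(H_w\times H_w\). Put
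\[
S(n,m,\theta)\coloneqq\sum_{w,j}\ee^{\ic j\theta}\sum_{f,g\in H_w}C_{w,j}(f,g)\lambda_f(n)\lambda_g(m),
\qquad
\Delta\coloneqq\Big(\sum_{w,j}\norm{C_{w,j}}_2^2\Big)^{1/2}.
\]
Then
\begin{equation}\label{moments}
\E(S)\ll N^{-1/2}\Delta,\qquad
\E(\abs S^2)\gg N^{-\eps}\Delta^2,\qquad
\E(\abs S^4)\ll N^{\eps}\Delta^4.
\end{equation}
\end{proposition}

The forms with CM are excluded here. We remove them by means of an inert prime, with the help of the next two lemmas. The first one is well known.

\begin{lemma}\label{lemtwist}
Let \(f\) and \(g\) be newforms whose levels divide an integer \(Q\), and let \(\chi\) be a primitive character with \(\lambda_g(p)=\chi(p)\lambda_f(p)\) for almost all primes \(p\). Then the conductor of \(\chi\) divides \(Q\), and \(\lambda_g(n)=\chi(n)\lambda_f(n)\) whenever \((n,Q)=1\).
\end{lemma}

\begin{proof}
By strong multiplicity one, the automorphic representations satisfy \(\pi_g\simeq\pi_f\otimes\chi\). Suppose that the conductor exponent \(e\) of \(\chi\) at \(p\) exceeds \(v_p(Q)\). It then exceeds that of \(\pi_f\), so the conductor exponent of \(\pi_f\otimes\chi\) is \(2e>v_p(Q)\). This is impossible. The last assertion follows by comparing the Euler factors at \(p\nmid Q\).
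\end{proof}

\begin{lemma}\label{lemprime}
If \(F\) satisfies \eqref{cond}, there are a positive definite \(T_0=[n_0,r_0,m_0]\) with \(a_F(T_0)\neq0\) and a prime \(p\equiv-1\pmod{M^2}\) such that \(v_p(n_0)=v_p(m_0)=1\).
\end{lemma}

\begin{proof}
Take \(T\) as in \eqref{cond}. The fields \(\Q(\sqrt{-\det T})\) and \(\Q(\zeta_{M^2})\) are linearly disjoint. Hence some prime \(p\nmid2M\det(2T)\) with \(p\equiv-1\pmod{M^2}\) splits in the first one. Then \((\Z/p^2\Z)^2\) has a basis \(e_1,e_2\) of determinant \(1\) in which the quadratic form \(T\) is \(cxy\), with \(p\nmid c\). The basis \(e_1+pe_2\), \(pe_1+e_2\) also has determinant \(1\), and \(T\) takes the value \(cp\) at both vectors. Since \(\SL_2(\Z)\to\SL_2(\Z/p^2M\Z)\) is onto, this basis lifts to the columns of some \(U\in\SL_2(\Z)\) with \(U\equiv1_2\pmod M\). We take \(T_0={}^tUTU\), for which \(a_F(T_0)=a_F(T)\).
\end{proof}

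Assuming \eqref{cond}, we fix such a matrix \(T_0\) and choose \(q\coloneqq M^2n_0m_0\). For a positive semi-definite \(T=[n,r,m]\) with \(nm\neq0\), define
\[
\widetilde a(T)\coloneqq\frac{a_F(T)}{(nm)^{(k-1)/2}},
\qquad
\theta_T\coloneqq\arccos\frac r{2\sqrt{nm}}\in[0,\pi].
\]
Let \(\mathscr{T}(n,m)\) be the set of positive semi-definite matrices \([n_0n,r,m_0m]\) with \(r\in\Z\), and put
\[
\beta_j(n,m)\coloneqq\sum_{T\in\mathscr{T}(n,m)}\widetilde a(T)\cos(j\theta_T)\qquad(j\in\Z).
\]

\begin{lemma}\label{lemexp}
Suppose that \(\abs j\geq2k\) or that \(F\) is a cusp form. There are matrices \(B_{w,j}\) such that
\begin{equation}\label{betaj}
\beta_j(n,m)=\sum_{\substack{w\geq2\\ \abs{w-\abs j}\leq k}}\ \sum_{f,g\in H_w}B_{w,j}(f,g)\lambda_f(n)\lambda_g(m)
\end{equation}
for all positive integers \(n\equiv m\equiv1\pmod q\). Moreover \(B_{w_0,j_0}\neq0\) for some \(w_0\) and some \(j_0\geq2k\).
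\end{lemma}

\begin{proof}
For \(\nu\geq0\), let \(P_\nu(r,u)\) be the coefficient of \(X^\nu\) in \((1-rX+uX^2)^{1-k}\), and put
\[
F_\nu(\tau,\tau')\coloneqq\sum_{n,r,m}P_\nu(r,nm)\,a_F([n,r,m])\,\ee^{2\pi\ic(n\tau+m\tau')/M}.
\]
The map \(F\mapsto F_\nu\) is a differential operator followed by restriction to \(z=0\). It carries the action of \(\SL_2(\R)\times\SL_2(\R)\subset\Sp_4(\R)\) in weight \(k\) to the action in weight \(w=k+\nu\) in each variable (Ibukiyama \cite{Ibukiyama}; see also Eichler and Zagier \cite[\S3]{EZ}). If \(nm=0\) then \(r=0\), and \(P_\nu(0,0)=0\) for \(\nu\geq1\). We apply this remark to all the translates of \(F\) by \(\SL_2(\Z)\times\SL_2(\Z)\). It shows that, if \(\nu\geq1\) or if \(F\) is a cusp form, then
\[
F_\nu(M\tau,M\tau')\in S_w(\Gamma_1(M^2))\otimes S_w(\Gamma_1(M^2)).
\]

The space \(S_w(\Gamma_1(M^2))\) is spanned by the forms \(f(h\tau)\), where \(h\mid M^2\) and \(f\) is a newform of level dividing \(M^2/h\). For \((n,q)=1\), the coefficient of index \(n_0n\) of \(f(h\tau)\) vanishes if \(h\nmid n_0\), and otherwise it equals
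\[
(n_0n/h)^{(w-1)/2}\lambda_f(n_0/h)\lambda_f(n).
\]
Suppose that \(f\) has CM by a character \(\chi\). As \(w\geq2\), this character is odd \cite{Ribet}, and its conductor divides \(M^2\) by Lemma \ref{lemtwist}. For the prime \(p\) of Lemma \ref{lemprime} we get \(\chi(p)=-1\), so \(\lambda_f(p)=0\) and \(\lambda_f(n_0/h)=0\). If \(f\) has no CM and \(n\equiv1\pmod q\), Lemma \ref{lemtwist} shows that \(\lambda_f(n)\) is unchanged when \(f\) is replaced by its representative in \(H_w\).

Let \(G_\nu^{(\mu)}\) denote the Gegenbauer polynomials, taken to be \(0\) for \(\nu<0\). For \(T=[n,r,m]\) we have \(P_\nu(r,nm)=(nm)^{\nu/2}G_\nu^{(k-1)}(\cos\theta_T)\). Therefore, on the set \(n\equiv m\equiv1\pmod q\), the function
\[
\sum_{T\in\mathscr{T}(n,m)}\widetilde a(T)\,G_\nu^{(k-1)}(\cos\theta_T)
\]
is a linear combination of the products \(\lambda_f(n)\lambda_g(m)\) with \(f,g\in H_{k+\nu}\). The classical relations
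\begin{gather*}
2\cos j\theta=G_j^{(1)}(\cos\theta)-G_{j-2}^{(1)}(\cos\theta)\quad(j\geq1),\\
(\nu+\mu)G_\nu^{(\mu)}=\mu\big(G_\nu^{(\mu+1)}-G_{\nu-2}^{(\mu+1)}\big)
\end{gather*}
and \(G_0^{(\mu)}=1\) express \(\cos j\theta\) through the \(G_\nu^{(k-1)}(\cos\theta)\) with \(\abs j-2k+2\leq\nu\leq\abs j\). This proves \eqref{betaj}.

Finally, the angles \(\theta_T\in[0,\pi]\) with \(T\in\mathscr{T}(1,1)\) are distinct, and \(\widetilde a(T_0)\neq0\). So \(j\mapsto\beta_j(1,1)\) is a non-trivial combination of finitely many distinct exponentials. By Vandermonde's determinant it does not vanish for all \(j\geq2k\), and \eqref{betaj} gives the last assertion.
\end{proof}

The following lemma converts a lower bound for a measure into a number of classes.

\begin{lemma}\label{lemcount}
Fix \(\eta\in(0,\frac1{24})\) and put \(V=N^{1/8-\eta}\). Given a set \(\mathscr{A}\) of matrices, let \(\mathscr{E}\) be the set of \((n,m,\theta)\) such that, modulo \(2\pi\), the angle \(\theta\) lies within \(1/V\) of \(\pm\theta_T\) for some \(T\in\mathscr{A}\cap\mathscr{T}(n,m)\). If \(N\) is large and \(\E(\mathbf{1}_{\mathscr{E}})\geq N^{-\eta}\), then \(\mathscr{A}\) meets \(\gg N^{17/8-10\eta}\) classes of determinant at most \(4n_0m_0N^2\).
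\end{lemma}

\begin{proof}
The angles within \(N^{-2\eta}\) of \(\pi\Z\) contribute \(O(N^{-2\eta})\) to \(\E(\mathbf{1}_{\mathscr{E}})\), and each matrix \(T\) contributes \(O(N^{-2}V^{-1})\). Since \(1/V=o(N^{-2\eta})\), we find \(\gg N^{2-\eta}V\) matrices \(T\in\mathscr{A}\) with \(\sin\theta_T\gg N^{-2\eta}\), each in some \(\mathscr{T}(n,m)\) with \(N\leq n,m\leq2N\). They satisfy
\[
N^{2-4\eta}\ll\det T=n_0m_0nm\sin^2\theta_T\leq4n_0m_0N^2,
\]
and their eigenvalues are \(\gg N^{1-4\eta}\). If \(T\) and \({}^tUTU\) are two of them, the entries of \(U\) are therefore \(O(N^{2\eta})\). So a class contains \(O(N^{8\eta})\) of these matrices.
\end{proof}

We can now prove assertion (ii) of Theorem \ref{thm1}. Let \(\eta\) and \(V\) be as in Lemma \ref{lemcount} and let \(K=N^{1/8}\). Implied constants may depend on \(\eta\). Fix a non-zero smooth function \(\omega\geq0\) supported in \([-1,1]\), and put
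\[
\Omega_0(\theta)\coloneqq\sum_{l\in\Z}V\omega\big(V(\theta+2\pi l)\big),
\qquad
\Omega(\theta)\coloneqq\prod_{0\leq l<2k}\Big(\frac{\mathrm{d}^2}{\mathrm{d}\theta^2}+l^2\Big)\Omega_0(\theta).
\]
Both functions are supported within \(1/V\) of \(2\pi\Z\). Write \(\Omega(\theta)=\sum_j\omega_j\ee^{\ic j\theta}\), so that
\[
\omega_j=\frac1{2\pi}\prod_{0\leq l<2k}(l^2-j^2)\int_\R\omega(y)\ee^{-\ic jy/V}\dd y.
\]
Then \(\omega_j=0\) for \(\abs j<2k\). As \(K=VN^\eta\), we also have, for large \(N\) and any fixed \(J\),
\begin{equation}\label{omegaj}
\abs{\omega_{j_0}}\gg1,\qquad\sum_{\abs j>K-k}\abs{\omega_j}\ll_JN^{-J}.
\end{equation}
Define
\begin{equation}\label{defSigma}
\begin{aligned}
\Sigma(n,m,\theta)&\coloneqq\frac12\sum_{T\in\mathscr{T}(n,m)}\widetilde a(T)\big(\Omega(\theta-\theta_T)+\Omega(\theta+\theta_T)\big)\\
&=\sum_{j\in\Z}\omega_j\beta_j(n,m)\ee^{\ic j\theta}.
\end{aligned}
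\end{equation}
The coefficients of \(F\) grow polynomially. Hence \eqref{omegaj} and Lemma \ref{lemexp} give \(\Sigma=S+O(N^{-1})\) on the support of \(\E\), where \(S\) is the function of Proposition \ref{pro1} with \(C_{w,j}=\omega_jB_{w,j}\) for \(\abs j\leq K-k\) and \(C_{w,j}=0\) otherwise. The matrix \(B_{w_0,j_0}\) does not depend on \(N\), so \(\Delta\gg1\). It follows that \(\Sigma\) also satisfies the three estimates \eqref{moments}. By the Cauchy--Schwarz inequality,
\[
\E(\mathbf{1}_{\Sigma\neq0})\geq\frac{\E(\abs\Sigma^2)^2}{\E(\abs\Sigma^4)}\geq N^{-\eta}
\]
for large \(N\). In view of the support of \(\Omega\), Lemma \ref{lemcount} applies to \(\mathscr{A}=\{T\colon a_F(T)\neq0\}\). Taking \(x=4n_0m_0N^2\), we obtain \(\mathscr{N}_F^*(x)\gg x^{17/16-5\eta}\). Since \(\eta\) is arbitrarily small, (ii) follows.

It remains to prove (i). If \eqref{cond} fails, every class counted by \(\mathscr{N}_F^*(x)\) has \(-4\det T=Dl^2\), where \(l\leq2\sqrt x\) and \(D\) is the discriminant of one of the finitely many imaginary quadratic subfields of \(\Q(\zeta_{M^2})\). The order of discriminant \(De^2\) has class number \(\ll_De\prod_{p\mid e}(1+1/p)\). Thus
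\[
\mathscr{N}_F^*(x)\ll_M\sum_{l\leq2\sqrt x}\ \sum_{e\mid l}e\prod_{p\mid e}\Big(1+\frac1p\Big)
\leq2\sqrt x\sum_{e\leq2\sqrt x}\ \prod_{p\mid e}\Big(1+\frac1p\Big)\ll x.
\]

\section{Proof of Theorem \ref{thm2}}

For a cusp form, Lemma \ref{lemexp} holds for every \(j\). We may therefore use the non-negative function \(\Omega_0\) in place of \(\Omega\) in \eqref{defSigma}. Its Fourier coefficients satisfy \eqref{omegaj}, so the new function \(\Sigma\) again satisfies \eqref{moments} with some \(\Delta\gg1\). It is also real.

We separate the two signs by the usual comparison of \(\E(\Sigma)\) with \(\E(\abs\Sigma)\), as in \cite[Lemma 3]{RSW} for instance. H\"older's inequality gives
\[
\E(\abs\Sigma)\geq\E(\Sigma^2)^{3/2}\,\E(\Sigma^4)^{-1/2}\gg N^{-\eps}\Delta.
\]
Since \(\E(\Sigma)\ll N^{-1/2}\Delta\), a second application yields
\[
N^{-\eps}\Delta\ll\E\Big(\frac{\abs\Sigma\pm\Sigma}2\Big)
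\leq\E(\mathbf{1}_{\pm\Sigma>0})^{3/4}\,\E(\Sigma^4)^{1/4}.
\]
Hence \(\E(\mathbf{1}_{\pm\Sigma>0})\geq N^{-\eta}\) for large \(N\). As \(\Omega_0\geq0\), the inequality \(\pm\Sigma(n,m,\theta)>0\) requires a matrix \(T\in\mathscr{T}(n,m)\) with \(\pm a_F(T)>0\) such that \(\theta\) is within \(1/V\) of \(\theta_T\) or \(-\theta_T\) modulo \(2\pi\). We conclude by Lemma \ref{lemcount}, applied to \(\mathscr{A}=\{T\colon\pm a_F(T)>0\}\).

\section{Dirichlet series associated to products of four Hecke eigenvalues}\label{secDS}

Let \(\ww=(w_1,\dots,w_4)\) be a quadruple of weights, with \(2\leq w_i\leq K\), and put \(H_\ww\coloneqq H_{w_1}\times\dots\times H_{w_4}\). In this section \(K\geq2\) and \(N\geq1\) are unrelated. For \((a,q)=1\) and \(\ff=(f_1,\dots,f_4)\in H_\ww\), we study the sum
\[
\mathcal{S}_\ww(\ff)\coloneqq\sumflat_{n\equiv a\ (\mathrm{mod}\ q)}\lambda_{f_1}(n)\lambda_{f_2}(n)\lambda_{f_3}(n)\lambda_{f_4}(n)\,\ee^{-n/N}.
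\]
We estimate it as a function of \(\ff\), in a norm adapted to fourth moments. For a finite set \(I\) and a function \(\phi\) on \(I\times H_w\), put
\[
\norm\phi_{2\to4}\coloneqq\max_{\norm c_2\leq1}\Big(\sum_{\iota\in I}\abs[\Big]{\sum_{f\in H_w}c_f\phi(\iota,f)}^4\Big)^{1/4}.
\]
For \(\Phi\colon H_\ww\to\C\), let \(\norm\Phi\) be the infimum of \(\prod_i\norm{\phi_i}_{2\to4}\) over all finite sets \(I\) and all representations
\begin{equation}\label{rep}
\Phi(\ff)=\sum_{\iota\in I}\prod_{i=1}^4\phi_i(\iota,f_i).
\end{equation}

We call \(\ff\) \emph{paired} if every form occurs in it an even number of times, and we write \(\mathcal{P}\) for the characteristic function of the paired quadruples. Finally, let \(\kappa_1,\dots,\kappa_8\) be the eight numbers
\[
\abs{(w_1-1)\pm(w_2-1)\pm(w_3-1)\pm(w_4-1)},
\qquad\text{and put}\qquad
Y\coloneqq\prod_{l=1}^8(1+\kappa_l).
\]

\begin{proposition}\label{pro2}
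Let \(\alpha,\beta\geq0\) be constants such that
\begin{equation}\label{hyp}
\sumflat_{n\leq x}\ \abs[\Big]{\sum_{f\in H_w}c_f\lambda_f(n)}^4\ll(wx)^\eps\big(w^\alpha x+w^\beta x^{1/2}\big)\norm c_2^4
\end{equation}
for all \(w\geq2\), \(c\in\C^{H_w}\), \(x\geq1\) and \(\eps>0\). Then
\[
\norm{\mathcal{P}\mathcal{S}_\ww}\ll N^{1+\eps},
\qquad
\norm{(1-\mathcal{P})\mathcal{S}_\ww}\ll(KN)^\eps N^{1/2}\big(K^\alpha Y^{1/2}+K^\beta\big).
\]
\end{proposition}

The proof requires three lemmas and an auxiliary norm, which measures the cost of separating the variables. Let \(\sep\Phi\) be the infimum of \(\sum_\iota\abs{b_\iota}\) over all finite representations \(\Phi(\ff)=\sum_\iota b_\iota\prod_i\phi_i(\iota,f_i)\) with \(\abs{\phi_i}\leq1\). This is a norm, and \(\sep{\Phi\Psi}\leq\sep\Phi\sep\Psi\).

\begin{lemma}\label{lemnorm}
The function \(\norm\cdot\) is a norm, and it has the following properties.
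\begin{enumerate}[(i)]
\item \(\norm\Phi\ll K^4\max\abs\Phi\) and \(\norm{\Phi\Psi}\leq\sep\Phi\norm\Psi\).
\item \(\sep{\mathcal{P}}\leq1\) and \(\norm{\mathcal{P}}\leq3\).
\item For vectors \(c_i\) indexed by \(H_{w_i}\) and matrices \(C_i\) indexed by \(H_{w_i}\times H_{w_i}\), we have
\begin{align}
\abs[\Big]{\sum_{\ff}\Phi(\ff)\prod_ic_i(f_i)}&\leq\norm\Phi\prod_i\norm{c_i}_2,\label{onevar}\\
\abs[\Big]{\sum_{\ff,\bg}\Phi(\ff)\Phi(\bg)\prod_iC_i(f_i,g_i)}&\leq\norm\Phi^2\prod_i\norm{C_i}_2.\label{twovar}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Inserting \eqref{rep} and applying H\"older's inequality, we get \eqref{onevar}. In particular \(\max\abs\Phi\leq\norm\Phi\). Homogeneity is clear. In a representation of a non-zero function, we may rescale the \(\phi_i\) so that the four numbers \(\norm{\phi_i}_{2\to4}^4\) are equal. These numbers are subadditive under disjoint union of the sets \(I\), and this gives the triangle inequality.

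The characteristic function of a point has norm \(1\), and \(\abs{H_\ww}\ll K^4\). Multiplying \(\phi_i\) by a function of \(f\) bounded by \(1\) does not increase \(\norm{\phi_i}_{2\to4}\). These remarks give (i).

Let \(\xi\) be uniformly distributed among the maps \(\bigcup_iH_{w_i}\to\{\pm1\}\). Then \(\mathcal{P}(\ff)\) is the mean of \(\prod_i\xi(f_i)\), and the mean of \(\abs{\sum_fc_f\xi(f)}^4\) is at most \(3\norm c_2^4\). This gives (ii).

For \eqref{twovar} we use the standard argument for tensor products of operators (see \cite{Beckner}). The sum equals \(\sum_{\iota,\iota'}\prod_iA_i(\iota,\iota')\), where
\[
A_i(\iota,\iota')\coloneqq\sum_f\phi_i(\iota,f)Z_i(f,\iota'),
\qquad
Z_i(f,\iota')\coloneqq\sum_gC_i(f,g)\phi_i(\iota',g).
\]
By the definition of \(\norm\cdot_{2\to4}\) and Minkowski's inequality,
\begin{align*}
\Big(\sum_{\iota,\iota'}\abs{A_i(\iota,\iota')}^4\Big)^{1/2}
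&\leq\norm{\phi_i}_{2\to4}^2\Big(\sum_{\iota'}\Big(\sum_f\abs{Z_i(f,\iota')}^2\Big)^2\Big)^{1/2}\\
&\leq\norm{\phi_i}_{2\to4}^2\sum_f\Big(\sum_{\iota'}\abs{Z_i(f,\iota')}^4\Big)^{1/2}
\leq\norm{\phi_i}_{2\to4}^4\norm{C_i}_2^2.
\end{align*}
H\"older's inequality finishes the proof.
\end{proof}

For \(p\nmid q\), let \(\alpha_{f,1}(p)\) and \(\alpha_{f,2}(p)\) be the Satake parameters of \(f\); they have modulus \(1\). Given a Dirichlet character \(\psi\) modulo \(q\), define for \(\re s>1\)
\[
L(s,\ff)\coloneqq\prod_{p\nmid q}\ \prod_{e_1,\dots,e_4\in\{1,2\}}\Big(1-\frac{\psi(p)}{p^s}\prod_{i=1}^4\alpha_{f_i,e_i}(p)\Big)^{-1}
\eqqcolon\sum_{n\geq1}\frac{b_n(\ff)}{n^s},
\]
and let \(\overline L(s,\ff)\) be the series with the conjugate coefficients. Expanding the product, we see that \(\sep{b_n}\leq d_{16}(n)\), where \(d_{16}\) is the \(16\)-fold divisor function. For square free \(n\) we have \(b_n(\ff)=\psi(n)\prod_i\lambda_{f_i}(n)\).

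Let \(\sigma_p(f)\) be the Weil--Deligne representation attached to the component at \(p\) of the unitary cuspidal representation \(\pi_f\). It is tempered for every \(p\), by the theorems of Deligne and Carayol \cite{Carayol}. With the usual local \(\gamma\)-factors and \(\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)\), put
\[
\gamma_q(s,\ff)\coloneqq\prod_{p\mid q}\gamma\big(s,\sigma_p(f_1)\otimes\dots\otimes\sigma_p(f_4)\otimes\psi_p\big),
\qquad
\gamma_\infty(s)\coloneqq\epsilon_\ww\prod_{l=1}^8\frac{\Gamma_\C(1-s+\kappa_l/2)}{\Gamma_\C(s+\kappa_l/2)}.
\]
Here \(\epsilon_\ww\) is the archimedean root number. It has modulus \(1\) and depends only on \(\ww\).

\begin{lemma}\label{lementire}
If \(\ff\) is not paired, then \(L(s,\ff)\) is entire, has polynomial growth in vertical strips, and satisfies
\[
L(s,\ff)=\gamma_\infty(s)\gamma_q(s,\ff)\overline L(1-s,\ff).
\]
\end{lemma}

\begin{proof}
Some form occurs exactly once in \(\ff\), and we may assume that it is \(f_1\). Write \(\pi_i=\pi_{f_i}\). By \cite[Theorem M]{Ramakrishnan}, there are isobaric automorphic representations \(\Pi=\pi_1\boxtimes\pi_2\) and \(\Pi'=(\pi_3\boxtimes\pi_4)\otimes\psi\) of \(\GL_4\), and \(\Pi\) is cuspidal because \(f_1\) and \(f_2\) have no CM and are not twists of each other. At every place, the \(L\)- and \(\epsilon\)-factors of \(\Pi\times\Pi'\) are those of the tensor product of the local parameters \cite[\S4.3]{Ramakrishnan}. At infinity this tensor product is the sum of the representations induced from the characters \((z/\abs z)^{\kappa_l}\) of \(\C^\times\).

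Thus \(L(s,\ff)\) is the Rankin--Selberg \(L\)-function of \(\Pi\times\Pi'\) without its factors at infinity and at \(p\mid q\), and it has the stated functional equation. The completed function is entire unless \(\Pi'\simeq\Pi^\vee\otimes\abs{\det}^{\ic t}\) for some real \(t\) \cite[Appendice]{MW}. When it is entire, it is bounded in vertical strips \cite{GelbartShahidi}, and the Phragm\'en--Lindel\"of principle gives the polynomial growth.

Suppose that \(\Pi'\simeq\Pi^\vee\otimes\abs{\det}^{\ic t}\). The central characters have finite order, so \(t=0\). For two-dimensional representations \(A\) and \(B\) we have
\[
{\textstyle\bigwedge^2}(A\otimes B)\simeq(\Ad A\oplus\Ad B)\otimes\det A\otimes\det B.
\]
Hence, for some Dirichlet character \(\chi\), the representations \(\Ad\pi_1\boxplus\Ad\pi_2\) and \((\Ad\pi_3\boxplus\Ad\pi_4)\otimes\chi\) have the same Satake parameters at almost all primes. The \(\Ad\pi_i\) are cuspidal \cite{GelbartJacquet}. By the uniqueness of isobaric decompositions \cite{JacquetShalika}, we get \(\Ad\pi_1\simeq\Ad\pi_i\otimes\chi\) for \(i=3\) or \(i=4\). Comparing central characters and traces, we find that \(\chi^3=1\) and that
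\[
\abs{\lambda_{f_1}(p)}^2-1=\chi(p)\big(\abs{\lambda_{f_i}(p)}^2-1\big)
\]
for almost all \(p\). If \(\chi\neq1\), then \(\abs{\lambda_{f_i}(p)}=1\) on a set of primes of density \(\frac23\), which contradicts the Sato--Tate theorem \cite{BLGHT}. So \(\Ad\pi_1\simeq\Ad\pi_i\), and \(f_1\) is a twist of \(f_i\) by \cite[Theorem 4.1.2]{Ramakrishnan}. This forces \(f_1=f_i\), a contradiction.
\end{proof}

\begin{lemma}\label{lemgamma}
Let \(J>0\). In the strip \(-J\leq\re s\leq\frac12\), the functions \(\gamma_\infty\) and \(\gamma_q\) are holomorphic and
\[
\gamma_\infty(s)\ll_J\big(Y(1+\abs{\im s})^8\big)^{1-2\re s},
\qquad
\sep{\gamma_q(s,\cdot)}\ll_J1.
\]
\end{lemma}

\begin{proof}
The first bound is Stirling's formula. For the second one it is enough to treat a single prime \(p\mid q\). For \(\abs z=1\), let \(\mu_z\) be the unramified character with \(\mu_z(p)=z\). Up to unramified twist, only finitely many characters of \(\Q_p^\times\) and finitely many discrete series representations of \(\GL_2(\Q_p)\) have conductor dividing \(q\). Hence all the \(\sigma_p(f)\) lie in a finite list of families, depending only on \(q\), of the shape
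\[
(\mu_z\otimes\varrho)\oplus(\mu_{z'}\otimes\varrho')
\qquad\text{or}\qquad
\mu_z\otimes\varrho
\qquad(\abs z=\abs{z'}=1),
\]
with \(\varrho,\varrho'\) fixed and tempered. We assign a family and parameters to each \(f\). The condition that each \(f_i\) belongs to a prescribed family is a product of conditions on the individual \(f_i\). So we may fix the four families.

The tensor product is then a direct sum of representations \(\mu_Z\otimes\varrho''\), where \(\varrho''\) is fixed and tempered and \(Z\) is a monomial in the parameters. Now \(\gamma(s,\mu_Z\otimes\varrho'')\) is a fixed rational function of \(Zp^{-s}\), and by temperedness it has no pole for \(\re s<1\). The \(\gamma\)-factor is therefore a smooth function on the torus of parameters, and each of its derivatives is bounded uniformly for \(s\) in the strip. So the sum of the moduli of its Fourier coefficients is \(O_J(1)\). Each character of the torus is a product of four functions of modulus \(1\), one for each \(f_i\), and the bound follows.
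\end{proof}

\begin{proof}[Proof of Proposition \ref{pro2}]
Deligne's bound gives \(\sep{\mathcal{S}_\ww}\leq\sum_nd(n)^4\ee^{-n/N}\ll N^{1+\eps}\). The first estimate follows from Lemma \ref{lemnorm}(i) and (ii).

For the second one, we first bound Dirichlet polynomials. Let \(\abs{y_n}\leq1\). Write \(n=eh\), with \(e\) square free, \(h\) square full and \((e,h)=1\). For fixed \(h\), the sum \(\sum_ey_{eh}b_e\) has the shape \eqref{rep}, with \(\phi_1(e,f)=y_{eh}\psi(e)\lambda_f(e)\) and \(\phi_i(e,f)=\lambda_f(e)\) for \(i\geq2\), the index \(e\) being prime to \(hq\). Hence \eqref{hyp} and Lemma \ref{lemnorm}(i) give
\begin{align*}
\norm[\Big]{\sum_{n\leq x}y_nb_n}
&\ll(Kx)^\eps\sum_{\substack{h\leq x\\ h\text{ square full}}}d_{16}(h)\Big(K^\alpha\frac xh+K^\beta\Big(\frac xh\Big)^{1/2}\Big)\\
&\ll(Kx)^{2\eps}\big(K^\alpha x+K^\beta x^{1/2}\big).
\end{align*}
By a dyadic decomposition we obtain, uniformly for \(\re s\geq\frac12\),
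\begin{equation}\label{poly}
\norm[\Big]{\sum_{n\leq x}\frac{b_n}{n^s}}\ll(Kx)^\eps\big(K^\alpha x^{1/2}+K^\beta\big).
\end{equation}
The norm is invariant under conjugation, so the same holds for \(\overline{b_n}\).

Now fix \(\eps\in(0,\frac14)\), and put \(R\coloneqq(KN)^\eps\) and \(Y'\coloneqq YR^{17}\). Let \(s=\frac12+\eps+\ic t\) with \(\abs t\leq R\). If \(\ff\) is not paired, Lemma \ref{lementire} and the residue theorem give
\begin{multline*}
L(s,\ff)=\frac1{2\pi\ic}\int_{(2)}L(s+u,\ff)\,Y^u\ee^{u^2}\frac{\dd u}u\\
-\frac1{2\pi\ic}\int_{(-2)}\gamma_\infty(s+u)\gamma_q(s+u,\ff)\overline L(1-s-u,\ff)\,Y^u\ee^{u^2}\frac{\dd u}u.
\end{multline*}
We expand both Dirichlet series and cut them at \(Y'\). For the terms \(n>Y'\), we move the two lines of integration to \(\re u=J\) and \(\re u=-J\) respectively. By Lemma \ref{lemgamma}, these terms contribute
\[
\ll_JY'\big(YR^{16}/Y'\big)^J=Y'R^{-J}\ll K^{-4}
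\]
if \(J\geq17+12/\eps\), because \(Y\ll K^8\). Their contribution thus has norm \(O(1)\), by Lemma \ref{lemnorm}(i). For the terms \(n\leq Y'\), we move the lines to \(\re u=\eps\) and \(\re u=-\eps\). On the second line \(\re(s+u)=\frac12\), so \(\abs{\gamma_\infty}=1\) and \(\sep{\gamma_q}\ll1\). Using \eqref{poly} and \(\sep{1-\mathcal{P}}\leq2\), we arrive at
\begin{equation}\label{critical}
\norm{(1-\mathcal{P})L(s,\cdot)}\ll(KN)^{O(\eps)}\big(K^\alpha Y^{1/2}+K^\beta\big).
\end{equation}

Finally we have \(\sum^\flat_nb_n(\ff)n^{-s}=L(s,\ff)U(s,\ff)\), where \(U\) is an Euler product over \(p\nmid q\). Each of its factors is a polynomial of degree at most \(17\) in \(p^{-s}\), with constant term \(1\), no linear term, and coefficients bounded for \(\sep\cdot\). Hence \(U\) is holomorphic for \(\re s>\frac12\), and \(\sep{U(s,\cdot)}\ll1\) for \(\re s\geq\frac12+\eps\). If \(\ff\) is not paired, Mellin inversion and Lemma \ref{lementire} yield
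\[
\mathcal{S}_\ww(\ff)=\frac1{\varphi(q)}\sum_{\psi\ (\mathrm{mod}\ q)}\frac{\overline{\psi(a)}}{2\pi\ic}\int_{(1/2+\eps)}L(s,\ff)U(s,\ff)\Gamma(s)N^s\dd s.
\]
The range \(\abs t>R\) contributes a function of norm \(O(1)\), by the convexity bound \(L(s,\ff)\ll(K+\abs t)^{O(1)}\) and the exponential decay of \(\Gamma\). In the range \(\abs t\leq R\) we apply \eqref{critical}. Renaming \(\eps\), we obtain the second estimate.
\end{proof}

\begin{remark}
Lemma \ref{lementire} is false for forms with CM by a common field, since a pole can then occur for four distinct forms when one of the \(\kappa_l\) vanishes. This is why the theta series of Remark \ref{remtheta} escape the lower bound.
\end{remark}

\section{Proof of Theorem \ref{thm3}}

We first record the standard estimates for one and two eigenvalues.

\begin{lemma}\label{lemRS}
Let \(f,g\in\bigcup_{w\leq K}H_w\), \((a,q)=1\) and \(N\geq1\). For a fixed smooth function \(W_0\) with compact support in \((0,\infty)\), we have
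\begin{align}
\sumflat_{n\equiv a\ (\mathrm{mod}\ q)}\lambda_f(n)W_0\Big(\frac nN\Big)&\ll(KN)^{1/2+\eps},\label{first}\\
\sumflat_{n\equiv a\ (\mathrm{mod}\ q)}\lambda_f(n)\overline{\lambda_g(n)}W_0\Big(\frac nN\Big)&=\mathbf{1}_{f=g}\,\rho_fN\int_0^\infty W_0+O\big((KN)^\eps KN^{1/2}\big),\label{second}
\end{align}
where \(K^{-\eps}\ll\rho_f\ll K^\eps\).
\end{lemma}

\begin{proof}
We detect the congruence with the characters \(\psi\) modulo \(q\). The resulting Dirichlet series are \(L(s,\pi_f\otimes\psi)\) and \(L(s,(\pi_f\otimes\psi)\times\pi_g^\vee)\), multiplied by Euler products which are uniformly bounded for \(\re s\geq\frac12+\eps\). The analytic conductors are \(O(K^2)\) and \(O(K^4)\). We move the contour to \(\re s=\frac12+\eps\) and apply the convexity bound \cite[Chapter 5]{IK}. A pole is met only in the second case, when \(\pi_f\otimes\psi\simeq\pi_g\). By the definition of \(H_w\), this means that \(f=g\) and that \(\psi\) is principal. The residue gives \(\rho_f\asymp L(1,\Ad\pi_f)\). This value is \(\ll K^\eps\) by convexity, and \(\gg K^{-\eps}\) by the theorem of Hoffstein and Lockhart \cite{HL}.
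\end{proof}

Take \(K=w\). We sum \eqref{second} over the classes \(a\) and over dyadic values of \(N\), and we use \((\sum_f\abs{c_f})^2\ll w\norm c_2^2\). This gives
\[
\sumflat_{n\leq x}\ \abs[\Big]{\sum_{f\in H_w}c_f\lambda_f(n)}^2\ll(wx)^\eps\big(x+w^2x^{1/2}\big)\norm c_2^2.
\]
Each term on the left is \(\ll w\,d(n)^2\norm c_2^2\). Therefore \eqref{hyp} holds with \((\alpha,\beta)=(1,3)\).

We apply Proposition \ref{pro2} with this pair and with \(\ww=(w,w,w,w)\). Three of the numbers \(\kappa_l\) vanish, so \(Y\ll w^5\) and
\begin{equation}\label{equalweights}
\norm{\mathcal{S}_\ww}\ll(wN)^\eps\big(N+w^{7/2}N^{1/2}\big).
\end{equation}
If \(\chi_f\) is the nebentypus of \(f\), then
\begin{equation}\label{conj}
\overline{\lambda_f(n)}=\overline{\chi_f(n)}\,\lambda_f(n)\qquad\text{for }(n,q)=1.
\end{equation}
With \(c'_f\coloneqq\overline{c_f\chi_f(a)}\), we thus have
\[
\sumflat_{n\equiv a\ (\mathrm{mod}\ q)}\ \abs[\Big]{\sum_{f\in H_w}c_f\lambda_f(n)}^4\ee^{-n/N}
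=\sum_{\ff\in H_\ww}\mathcal{S}_\ww(\ff)\,c_{f_1}c_{f_2}c'_{f_3}c'_{f_4}.
\]
We bound the right-hand side by \eqref{onevar} and \eqref{equalweights}. Theorem \ref{thm3} follows on taking \(N=x\) and summing over \(a\).

\section{Proof of Proposition \ref{pro1}}\label{secprop}

Here \(K=N^{1/8}\) and \(a=1\). By \eqref{conj}, the eigenvalues \(\lambda_f(n)\) are real for \(n\equiv1\pmod q\).

In \(\E(S)\), the integral over \(\theta\) retains only \(j=0\), and hence only weights \(w\leq k\). There are \(O(1)\) forms of these weights. Applying \eqref{first} with \(k\) in place of \(K\), to the sums over \(n\) and \(m\), we get \(\E(S)\ll N^{-1+\eps}\Delta\).

For the second moment, consider the real symmetric matrix
\[
\mathcal{G}(f,f')\coloneqq\frac1N\sumflat_{n\equiv1\ (\mathrm{mod}\ q)}\lambda_f(n)\lambda_{f'}(n)W\Big(\frac nN\Big),
\]
indexed by the \(O(K^2)\) forms of \(\bigcup_{w\leq K}H_w\). By \eqref{second}, it is the sum of a diagonal matrix with entries \(\gg N^{-\eps}\) and a matrix of operator norm \(\ll K^3N^{-1/2+\eps}=N^{-1/8+\eps}\). For large \(N\), the eigenvalues of \(\mathcal{G}\), and hence those of \(\mathcal{G}\otimes\mathcal{G}\), are therefore \(\gg N^{-\eps}\). By Parseval's identity, \(\E(\abs S^2)\) is the sum over \(j\) of the values of the Hermitian form \(\mathcal{G}\otimes\mathcal{G}\) at the block diagonal matrices \(\bigoplus_wC_{w,j}\). This gives \(\E(\abs S^2)\gg N^{-\eps}\Delta^2\).

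For the fourth moment, we use \(W(y)\ll\ee^{-y}\), expand \(\abs S^4\) and integrate over \(\theta\). The sums over \(n\) and \(m\) produce \(\mathcal{S}_\ww(\ff)\mathcal{S}_\ww(\bg)\), and \eqref{twovar} yields
\[
\E(\abs S^4)\ll\frac1{N^2}\sum_{\ww}\norm{\mathcal{S}_\ww}^2\sum_{j_1+j_2=j_3+j_4}\ \prod_{i=1}^4\norm{C_{w_i,j_i}}_2.
\]
Since \(\abs[\big]{w_i-\abs{j_i}}\leq k\), the inner sum is empty unless
\begin{equation}\label{resonance}
\min_l\kappa_l\leq4k+4.
\end{equation}
In that case \(Y\ll K^7\). By Theorem \ref{thm3}, we may now apply Proposition \ref{pro2} with \((\alpha,\beta)=(0,\frac72)\). The function \(\mathcal{P}\) vanishes on \(H_\ww\) unless the four weights are equal in pairs. Writing \(\delta(\ww)\) for the characteristic function of this condition, we obtain
\[
\norm{\mathcal{S}_\ww}^2\ll N^\eps\big(\delta(\ww)N^2+K^7N\big).
\]

Put \(\Delta_w\coloneqq\sum_j\norm{C_{w,j}}_2\). This sum has \(O(1)\) terms, so \(\sum_w\Delta_w^2\ll\Delta^2\), and therefore
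\[
\sum_\ww\delta(\ww)\prod_i\Delta_{w_i}\ll\Delta^4.
\]
When \(w_1\) and \(w_2\) are given and \eqref{resonance} holds, each of \(w_3,w_4\) determines the other up to \(O(1)\) possibilities. By the Cauchy--Schwarz inequality,
\[
\sum_{\ww\text{ satisfying }\eqref{resonance}}\ \prod_i\Delta_{w_i}\ll\Big(\sum_{w\leq K}\Delta_w\Big)^2\Delta^2\ll K\Delta^4.
\]
Altogether \(\E(\abs S^4)\ll N^\eps(1+K^8/N)\Delta^4\). As \(K^8=N\), this is the last estimate in \eqref{moments}.

\end{document}
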